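\documentclass[letterpaper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\dmon}[1]{d_{\mathsf{mon}}(#1)}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Heavy}{\textsc{HeavyVertices}}
\DeclareMathOperator{\poly}{\mathsf{poly}}
\SetKwFor{RepTimes}{repeat}{times}{end}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\newtcolorbox{graytbox}{boxrule=1pt,arc=0pt,colback=black!6,colframe=black}

\title{A Short Proof for Streaming Monotonicity Testing}
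\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be a boolean function on the vertices of an $n$-vertex DAG whose edges are read from a stream. Azarmehr, Behnezhad, Chung, Ghafari, Lange, and Rubinfeld showed that the distance of $f$ to monotonicity can be $(1+\eps)$-approximated in $n^{1/2+o(1)}\cdot\poly(1/\eps)$ passes and $\Ot(n/\eps^2)$ space.

We give a short proof of this theorem, with $\Ot(n)$ space. Like the original, it calls a streaming reachability algorithm as a black box. The rest is elementary and is proved in full.

The algorithm keeps one counter per vertex. In each round, a vertex increments its counter if its neighborhood in the violation graph is hit often enough by suitable random sets. The output is the sum of the counters, rescaled. The analysis consists of one invariant, one telescoping sum, and one application of Hoeffding's inequality.
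\end{abstract}

\section{Introduction}

Let $G=(V,\vec{E})$ be a directed acyclic graph (DAG) on $n$ vertices. A function $f:V\to\{0,1\}$ is \emph{monotone} if its value never decreases along an edge. Its \emph{distance to monotonicity} $\dmon{f}$ is the smallest Hamming distance between $f$ and a monotone function.

Azarmehr, Behnezhad, Chung, Ghafari, Lange, and Rubinfeld~\cite{ABCGLR26} asked how well $\dmon{f}$ can be estimated by a \emph{streaming} algorithm, which scans the edges several times and has room for $f$ but not for $G$. We give a simpler proof of their main theorem. Their statement allows $\Ot(n/\eps^2)$ space,\footnote{The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} and ours needs only $\Ot(n)$.

\begin{graytbox}
\begin{theorem}[cf.\ {\cite[Theorem 1]{ABCGLR26}}]\label{thm:main}
For every $\eps>0$, a randomized streaming algorithm computes a $(1+\eps)$-approximation of $\dmon{f}$ w.h.p., using $n^{1/2+o(1)}\cdot\poly(1/\eps)$ passes and $\Ot(n)$ space.
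\end{theorem}
\end{graytbox}

The only result we import, apart from textbook facts, is the streaming reachability algorithm of \cite{JLS19,AJJST22}, on which the original proof also rests. Some such ingredient is necessary, since approximating $\dmon{f}$ is at least as hard as $st$-reachability in DAGs \cite[Section 8]{ABCGLR26}.

Hoppenworth, Li, Mahabadi, and Tarnawski~\cite{HLMT26} have since solved reachability in $n^{1/3+o(1)}$ passes. They observe that the reduction of \cite{ABCGLR26} then improves the exponent in Theorem~\ref{thm:main} from $1/2$ to $1/3$. It is this reduction that we simplify, and our version gives the same improvement.

\subsection{Main Technique: Counting Heavy Vertices}

\paragraph{Background: Matchings and subset queries.}
The \emph{violation graph} $G_f$ joins $u$ to $v$ when $f(u)=1$, $f(v)=0$, and $u$ reaches $v$ in $G$. It is bipartite, and its maximum matching has size $\dmon{f}$. We cannot list its edges, but two reachability computations answer the following kind of query about it. Both the model and this observation are due to \cite{ABCGLR26}.

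\begin{definition}[Subset queries]
A \emph{subset query} to a graph names a set $S$ of vertices. The answer is the set $N(S)$ of all vertices with a neighbor in $S$.
\end{definition}

The heart of the problem is to estimate the matching size from few such queries. Write $\nu(H)$ for the maximum value of a fractional matching in a graph $H$.

\begin{graytbox}
\begin{theorem}\label{thm:query}
For every $\eps\in(0,1]$, a randomized algorithm computes a $(1+\eps)$-approximation of $\nu(H)$ w.h.p., using $O(\eps^{-6}\log^3(n/\eps))$ subset queries to the $n$-vertex graph $H$ and $n\cdot\poly(\log(n/\eps))$ bits of memory.
\end{theorem}
\end{graytbox}

The value $\nu(H)$ equals the maximum matching size in bipartite graphs, and exceeds it by a factor of at most $3/2$ in general. So Theorem~\ref{thm:query} also recovers the subset-query results of \cite[Theorems 3 and 4]{ABCGLR26}. Applied to $G_f$, it gives a pass complexity of
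\[
\underbrace{n^{1/2+o(1)}}_{\text{passes per query}}\cdot\underbrace{\poly(\log n,1/\eps)}_{\text{queries}}.
\]

\paragraph{The earlier proof.}
The only previous proof of the $(1+\eps)$ guarantee that we know is in \cite[Section 7]{ABCGLR26}. It has four layers.
\begin{enumerate}
\item A degree estimator searches for a good sampling rate and inverts an empirical frequency.
\item A bucketing step turns these degree estimates into estimates of weighted degrees.
\item An update oracle sorts the vertices and selects a prefix, which must be shown to be long.
\item The multiplicative-weights framework of Liu~\cite{Liu24} calls this oracle, with a separate run for each guess of the optimum. Its convergence proof is taken from \cite{Liu24}.
\end{enumerate}
We keep two ideas from that proof: edge weights that decay exponentially in the sum of two vertex variables, and the probability that a random set misses a neighborhood. We need no degree estimates, sorting, guessing, or outside convergence theorem.

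\paragraph{Growing and shrinking edge weights.}
Start with small equal weights on the edges, and call a vertex \emph{heavy} if its edges weigh about $1$ or more in total. In each round, an edge grows by a factor $1+\delta$ if it has no heavy endpoint, stays the same if it has one, and shrinks by that factor if it has two. We claim that the average number of heavy vertices per round is close to $\nu(H)$.

The average cannot be much smaller. No weight ever gets far above $1$, so each edge must have about one heavy endpoint per round or more, on average. Nor can it be much larger. The heavy vertices can be charged to the weights of their edges, and these weights nearly form a fractional matching. Edges with two heavy endpoints are charged twice, but edges with none are not charged at all. The former shrink and the latter grow, so over time the first error is paid for by the second.

\paragraph{Testing for heaviness.}
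The weight of an edge is determined by how often its two endpoints have been heavy, so one counter per vertex stores all the weights. Each vertex needs just one bit per round, namely whether it is heavy. If every neighbor $u$ of $v$ is sampled with probability $1-e^{-x(uv)}$, where $x(uv)$ is the edge weight, then none is sampled with probability exactly $\exp(-\sum_u x(uv))$. Comparing the observed frequency with a fixed threshold gives the bit. All vertices with the same counter can share the samples.

\subsection{Future Directions and Open Problems}

We have not tried to optimize the power of $1/\eps$. In the distributed setting, fractional matchings can be approximated in $O(\eps^{-1}\log n)$ rounds by a more elaborate method~\cite{CR26}, and it would be interesting to match this round count with a rule as plain as ours. We also do not know whether $\poly(\log n,1/\eps)$ subset queries can $(1+\eps)$-approximate the integral matching size in general graphs.

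\subsection{Further Related Work}

\paragraph{Monotonicity testing.}
The link between monotonicity and matchings or vertex covers of violated pairs goes back to \cite{DGLRRS99,FLNRRS02}. See \cite{ABCGLR26} for a guide to the literature on query complexity.

\paragraph{Local multiplicative updates.}
Updating weights multiplicatively according to local threshold tests is a well-established method for packing and covering programs~\cite{LN93,You01,AK08}, and our rule belongs to this family. Two matching algorithms are especially close. The process of Ghaffari, Gouleakis, Konrad, Mitrovi\'c, and Rubinfeld~\cite{GGKMR18} grows edges until an endpoint is saturated and then freezes them, which gives a factor $2+\eps$. The proportional allocation algorithm of Agrawal, Zadimoghaddam, and Mirrokni~\cite{AZM18} raises or lowers the scores on one side of a bipartite graph according to their loads, and normalizes on the other side. It gives a factor $1+\eps$ in $O(\eps^{-2}\log n)$ rounds and tolerates inexact loads~\cite{LMRS25}. What we contribute is a symmetric rule that needs one noisy bit per vertex per round, together with its short analysis.

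\paragraph{Estimating reachability sets.}
Cohen~\cite{Coh97} estimates the size or weight of every reachability set by assigning exponentially distributed ranks and taking minima. Our heaviness test is a thresholded form of her estimator, and a weighted form of the sampling in \cite[Section 4.1]{ABCGLR26}.

\section{Preliminaries}

\subsection{Definitions and Notation}

We follow the conventions of \cite{ABCGLR26}. A number $\hat{x}$ is an \emph{$\alpha$-approximation} of $x$ if $x/\alpha\le\hat{x}\le x$. \emph{With high probability} (w.h.p.) means with probability at least $1-n^{-c}$, for a constant $c>0$ of our choice. We assume $n\ge2$. The stream lists the edges of $G$ and the pairs $(v,f(v))$ in any order.

Undirected graphs are simple, and $N(v)$ is the set of neighbors of $v$. A \emph{fractional matching} puts nonnegative weights on the edges, with total at most $1$ at each vertex. Its \emph{value} is the sum of all the weights, and $\nu(H)$ is the largest possible value in $H$.

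\subsection{Standard Facts}

\begin{fact}[Hoeffding's inequality]\label{fact:hoeffding}
Let $Z$ be the average of $R$ independent $\{0,1\}$-valued variables with mean $p$, and let $a>0$. Each of the events $Z\ge p+a$ and $Z\le p-a$ has probability at most $e^{-2Ra^2}$.
\end{fact}

\begin{fact}[Distance to monotonicity]\label{fact:dmon}
$\dmon{f}=\nu(G_f)$.
\end{fact}

\begin{proof}
Since $G_f$ is bipartite, K\H{o}nig's theorem and weak duality show that $\nu(G_f)$ is the minimum size of a vertex cover. Any monotone function differs from $f$ on an endpoint of each edge of $G_f$, that is, on a vertex cover. Conversely, given a vertex cover $K$, let $g$ indicate the vertices reachable from $f^{-1}(1)\setminus K$, allowing paths of length zero. Then $g$ is monotone. It agrees with $f$ outside $K$, because a disagreement there would give an uncovered edge of $G_f$.
\end{proof}

\section{Global Matching Estimation}\label{sec:global}

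Fix an undirected graph $H=(V,E)$ on $n$ vertices and $\eps\in(0,1]$. Set
\[
\delta=\eps/6,\qquad q=1+\delta,\qquad T=\left\lceil 2(1+\ln n)/\delta^2\right\rceil .
\]
Note that $q\le7/6$ and $q^4\le1+\eps$. The algorithm runs for $T$ rounds and keeps an integer counter $y_v$ for each vertex. When $t$ rounds have been completed, the current counters define the \emph{weight} of an edge $uv$ and the \emph{load} of a vertex $v$:
\[
x_t(uv)=\frac{q^{\,t-y_u-y_v}}{n},\qquad \ell_t(v)=\sum_{u\in N(v)}x_t(uv).
\]
Neither is ever stored. In this section the graph is accessed only through the following oracle, which Section~\ref{sec:subset} implements.

\begin{assumption}[\Heavy]\label{assume:heavy}
Given $t$ and counters $y\in\{0,\dots,t\}^V$, the call $\Heavy(H,y,t)$ returns a set $C\subseteq V$ such that $\ell_t(v)\ge1$ for all $v\in C$, and $\ell_t(v)\le q$ for all $v\notin C$.
\end{assumption}

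\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\textsc{CountHeavy}(H,\eps)$}\label{alg:count}
$y_v\gets0$ for all $v\in V$\;
\For{$t=0,\dots,T-1$}{
  $C_t\gets\Heavy(H,y,t)$\;
  $y_v\gets y_v+1$ for all $v\in C_t$\;
}
\Return $\displaystyle\hat{\nu}=\frac{\sum_v y_v}{q^3\,(T+1/\delta)}$\;
\end{algorithm}

\medskip
By the definition of the weights, an edge $e$ with $k\in\{0,1,2\}$ endpoints in $C_t$ satisfies
\begin{equation}\label{eq:update}
x_{t+1}(e)=q^{1-k}\,x_t(e).
\end{equation}
The three lemmas below hold under Assumption~\ref{assume:heavy}.

\subsection{Validity}

We first show that the algorithm does not overestimate.

\begin{lemma}[Load invariant]\label{lem:invariant}
$\ell_t(v)\le q^2$ for every vertex $v$ and every $0\le t\le T$.
\end{lemma}

\begin{proof}
Initially $\ell_0(v)=|N(v)|/n\le1$. If $v\in C_t$, then by \eqref{eq:update} no edge at $v$ grows, so $\ell_{t+1}(v)\le\ell_t(v)$. If $v\notin C_t$, then $\ell_{t+1}(v)\le q\,\ell_t(v)\le q^2$.
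\end{proof}

\begin{lemma}[Validity]\label{lem:validity}
$\hat{\nu}\le\nu(H)$.
\end{lemma}

\begin{proof}
Let $W_t=\sum_e x_t(e)$. By Lemma~\ref{lem:invariant}, $x_t/q^2$ is a fractional matching, so $0\le W_t\le q^2\nu(H)$.

For $k=0,1,2$, the difference $q-q^{1-k}$ equals $0$, $\delta$, and $(2\delta+\delta^2)/q$ respectively. In each case $q^{1-k}\le q-k\delta/q$. Summing \eqref{eq:update} over the edges therefore gives
\[
W_{t+1}\le qW_t-\frac{\delta}{q}\sum_{v\in C_t}\ell_t(v)\le qW_t-\frac{\delta}{q}\,|C_t|.
\]
Equivalently, $|C_t|\le qW_t+\frac{q}{\delta}(W_t-W_{t+1})$. The last term telescopes, so the final counters satisfy
\[
\sum_v y_v=\sum_{t=0}^{T-1}|C_t|\le q\sum_{t=0}^{T-1}W_t+\frac{q}{\delta}\,W_0\le q^3\,(T+1/\delta)\,\nu(H).\qedhere
\]
\end{proof}

\subsection{Approximation Ratio}

For the other direction, the same invariant shows that the counters cover every edge.

\begin{lemma}[Approximation ratio]\label{lem:ratio}
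$\hat{\nu}\ge\nu(H)/(1+\eps)$.
\end{lemma}

\begin{proof}
Every edge $uv$ has $x_T(uv)\le q^2$ by Lemma~\ref{lem:invariant}. Taking logarithms, the final counters satisfy
\[
y_u+y_v\ge T-2-\log_q n\ge\frac{T+1/\delta}{q}.
\]
The second inequality says $\delta T\ge1/\delta+2q+q\log_q n$. It holds by the choice of $T$, since $2q\le1/\delta$ and $q\log_q n\le(q^2/\delta)\ln n\le(2/\delta)\ln n$, where we used $\ln q\ge\delta/q$.

Now let $z$ be a maximum fractional matching. Then
\[
\sum_v y_v\ge\sum_{uv\in E}z(uv)\,(y_u+y_v)\ge\frac{T+1/\delta}{q}\,\nu(H),
\]
and so $\hat{\nu}\ge\nu(H)/q^4\ge\nu(H)/(1+\eps)$.
\end{proof}

\section{Implementation With Subset Queries}\label{sec:subset}

\subsection{Testing Loads}

Algorithm~\ref{alg:heavy} implements the oracle, with a number of repetitions $R$ to be chosen below.

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\Heavy(H,y,t)$}\label{alg:heavy}
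$Z_v\gets0$ for all $v\in V$\;
\For{$j=0,\dots,t$}{
  \RepTimes{$R$}{
    form $S$ by taking each $u\in V$ independently with probability $1-\exp(-q^{\,t-j-y_u}/n)$\;
    query $N(S)$\;
    $Z_v\gets Z_v+1/R$ for all $v\notin N(S)$ with $y_v=j$\;
  }
}
\Return $\{v: Z_v\le\theta\}$, where $\theta=e^{-1}-\delta/8$\;
\end{algorithm}

\begin{lemma}[Testing loads with subset queries]\label{lem:test}
For any $t$ and $y\in\{0,\dots,t\}^V$, the output of Algorithm~\ref{alg:heavy} satisfies Assumption~\ref{assume:heavy} with probability at least $1-ne^{-R\delta^2/32}$.
\end{lemma}

\begin{proof}
Fix a vertex $v$. In each of the $R$ trials with $j=y_v$,
\[
\Pr[v\notin N(S)]=\prod_{u\in N(v)}e^{-x_t(uv)}=e^{-\ell_t(v)}.
\]
So $Z_v$ is an average of $R$ independent indicators with mean $e^{-\ell_t(v)}$. If $1\le\ell_t(v)\le q$, either decision about $v$ is acceptable. If $\ell_t(v)<1$, the mean exceeds $e^{-1}=\theta+\delta/8$. If $\ell_t(v)>q$, the mean is below $e^{-q}\le\theta-\delta/8$, where we used $e^{-1}-e^{-q}\ge\delta e^{-q}\ge\delta/4$. By Fact~\ref{fact:hoeffding}, $v$ is misclassified with probability at most $e^{-2R(\delta/8)^2}$. A union bound over $v$ finishes the proof.
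\end{proof}

\subsection{Proof of Theorem~\ref{thm:query}}

\begin{proof}
Run Algorithm~\ref{alg:count} with Algorithm~\ref{alg:heavy} as its oracle, taking $R=\lceil32\delta^{-2}\ln(n^{c+1}T)\rceil$. Each call uses fresh randomness, so Lemma~\ref{lem:test} applies conditionally on the earlier rounds. With probability at least $1-n^{-c}$, all $T$ calls satisfy Assumption~\ref{assume:heavy}. Lemmas~\ref{lem:validity} and~\ref{lem:ratio} then give $\nu(H)/(1+\eps)\le\hat{\nu}\le\nu(H)$.

The number of queries is at most $T^2R=O(\eps^{-6}\log^3(n/\eps))$. For each vertex we store the integers $y_v\le T$ and $RZ_v\le R$, and its membership in $S$ and $N(S)$. Finally, only $\poly(n/\eps)$ coins are tossed, so rounding their biases to $O(\log(n/\eps))$ bits adds at most $n^{-c}$ to the failure probability. The memory bound follows.
\end{proof}

\section{Streaming Distance-to-Monotonicity Estimation}\label{sec:streaming}

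It remains to answer subset queries to $G_f$ from the stream. This step follows \cite[Section 5]{ABCGLR26}, and we include its proof for completeness.

\begin{lemma}[Subset queries from the stream]\label{lem:stream}
Once $f$ is stored, a subset query to $G_f$ can be answered w.h.p.\ in $n^{1/2+o(1)}$ passes and $\Ot(n)$ space.
\end{lemma}

The tool is the parallel reachability algorithm of Jambulapati, Liu, and Sidford, in the streaming implementation of Assadi, Jambulapati, Jin, Sidford, and Tian.

\begin{proposition}[Streaming reachability \cite{JLS19,AJJST22}]\label{prop:reach}
Given the edge stream of an $n$-vertex directed graph and a vertex $s$, a randomized algorithm finds the set of vertices reachable from $s$ w.h.p., using $n^{1/2+o(1)}$ passes and $\Ot(n)$ space.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:stream}]
Let $A=f^{-1}(1)$ and $B=f^{-1}(0)$. By the definition of $G_f$, the set $N(S)$ consists of the vertices of $B$ that are reachable from $S\cap A$, together with the vertices of $A$ that reach $S\cap B$. To find the former, apply Proposition~\ref{prop:reach} to $G$ with a new source $s$ that has an edge to each vertex of $S\cap A$. These edges are supplied from memory in every pass. To find the latter, do the same for $S\cap B$, reversing each edge of $G$ as it is read.
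\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $1/n\le\eps\le1$. Indeed, a larger $\eps$ can be replaced by $1$. For a smaller one, we compute a $(1+1/n)$-approximation of the integer $\dmon{f}\le n$ and round it up, which gives the exact value.

Store $f$ in one pass. Then run the algorithm of Theorem~\ref{thm:query} on $G_f$, answering its queries one after another by Lemma~\ref{lem:stream}, with fresh randomness and the same workspace each time. There are $O(\eps^{-6}\log^3n)\le\poly(n)$ queries, so w.h.p.\ all the answers are correct. Hence w.h.p.\ the output is a $(1+\eps)$-approximation of $\nu(G_f)$, which is $\dmon{f}$ by Fact~\ref{fact:dmon}. The algorithm uses $\Ot(n)$ space and $n^{1/2+o(1)}\cdot\eps^{-6}$ passes.
\end{proof}

\end{document}
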